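\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, dsfont, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^{*}}}
\newcommand{\ch}{\ensuremath{\mathds{1}}}
\newcommand{\Gunit}{\ensuremath{G^{(0)}}}

\begin{document}

\title[A direct proof of the dichotomy]{A direct proof of the dichotomy for ample groupoid \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
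Rainone and Sims proved that the reduced \cstar-algebra of a minimal, topologically
principal, ample groupoid with almost unperforated type semigroup is either stably finite or
purely infinite. We give a short proof that uses no states, measures or traces, and in
particular avoids Tarski's theorem. A paradoxical decomposition is read off from a partial
isometry by rounding its coefficients and squaring their moduli. The unit space need not be
compact. The same lemma yields the accompanying characterizations of stable finiteness and
pure infiniteness, and supplies the trace needed for quasidiagonality in the amenable case.
\end{abstract}

\maketitle

\section{Introduction}

Renault's construction~\cite{Ren} of a \cstar-algebra from a groupoid allows questions about
projections to be turned into questions about cutting up sets and moving the pieces. A basic
question of this kind is whether a given simple \cstar-algebra must be stably finite or purely
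infinite. The classification of nuclear \cstar-algebras divides along this line, but an example
of R{\o}rdam~\cite{Ro} shows that a simple nuclear algebra may lie on neither side.

R{\o}rdam and Sierakowski~\cite{RoS} approached the question for group actions on the Cantor
set through a type semigroup. Rainone and Sims~\cite{RaS} defined such a semigroup $S(G)$ for
every ample groupoid $G$ and proved the following dichotomy. If $G$ is minimal and
topologically principal and $S(G)$ is almost unperforated, then $\cstar_r(G)$ is simple and
is either purely infinite or stably finite; for amenable $G$ it is either purely infinite or
quasidiagonal. B\"onicke and Li~\cite{BL} found the stably finite/purely infinite alternative
independently for compact unit spaces. Versions for more general groupoids are due to
Ma~\cite{Ma} (under a comparison hypothesis, which is related to almost unperforation
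in~\cite{ABBL}) and to Kwa\'sniewski, Meyer and Prasad~\cite{KMP}, and a version for
inverse-semigroup crossed products is due to Armstrong, Clark, an Huef, Mart\'inez and
Tolich~\cite{ACHMT}. Almost unperforation can fail for minimal Cantor actions~\cite{BP}, while
it is automatic for minimal amenable ample groupoids with compact unit space~\cite{LMW}; see
also~\cite{ET}.

The heart of the dichotomy is that infiniteness of the algebra forces paradoxicality of the
groupoid. The proofs known to us all establish the contrapositive, by a chain of existence and
extension results. Tarski's theorem on monoids, or a relative of it, produces a state on the
type semigroup. The state is converted into a measure or trace on the diagonal, using
K-theory or an extension theorem. Its invariance gives a trace on the whole algebra, and this
trace is shown to be faithful. To reach non-compact unit spaces, \cite{RaS} also uses
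groupoid equivalence and a stabilization theorem.

We replace this chain by one computation. If $a$ is a function on $G$, think of $|a(\gamma)|^2$
as a mass sent from $s(\gamma)$ to $r(\gamma)$. The values of $a^*a$ and $aa^*$ at a unit are
then the masses leaving it and arriving at it. The entries of a partial isometry that
compresses $n+1$ copies of a compact open set $U$ into $n$ copies therefore move more mass out
of each point of $U$ than into it. This property survives approximation and scaling, so the
masses can be made integers, and then they are a paradoxical decomposition of a multiple of
$U$ (Lemma~\ref{lem:round} and Proposition~\ref{prp:reflect}). Together with a standard
compression argument, which we include, this proves the stably finite/purely infinite
alternative from the basic properties of $\cstar_r(G)$ alone.

Traces are needed only for the statements that mention traces, states or quasidiagonality.
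There the same lemma gives one in a single step, by separating a subspace from an open cone.
To pass from a faithful trace to quasidiagonality we quote, as \cite{RaS} does, nuclearity
and the Universal Coefficient Theorem (UCT) for amenable groupoids and the theorem of Tikuisis,
White and Winter. In this way we recover the dichotomy \cite[Theorem~7.4]{RaS} in full, along
with the characterizations \cite[Theorem~6.5, Corollary~6.6 and Theorem~7.3]{RaS} from which
it was deduced. One clause of the last of these needs a small correction for non-compact unit
spaces; see Remark~\ref{rmk:traceless}. No result of~\cite{RaS} is assumed. The sources of the
ideas we borrow are indicated where they are used.

\medskip

Section~\ref{sec:background} fixes notation and recalls the type semigroup.
Section~\ref{sec:paradox} contains the new argument. Section~\ref{sec:stabfin} treats traces,
stable finiteness and quasidiagonality. In Section~\ref{sec:pi} we characterize pure
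infiniteness and obtain the dichotomy, Theorem~\ref{thm:dichotomy}. A reader who wants only
the stably finite/purely infinite alternative can omit Section~\ref{sec:stabfin}.

\section{Preliminaries and Notation}\label{sec:background}

The material in this section is standard. We refer to~\cite{Ren} for groupoids and
to~\cite{RLL} for projections. Abelian monoids carry the algebraic preorder: $x\le y$ means
that $x+z=y$ for some $z$.

\subsection{Groupoids.}
Throughout, $G$ is a locally compact, second countable, Hausdorff, \'etale groupoid that is
\emph{ample}, meaning that the family $\C$ of compact open bisections is a basis. The unit
space $\Gunit$ is closed and open in $G$, and every compact open subset of $G$ is a finite
disjoint union of members of $\C$. We write $\Op$ for the family of non-empty compact open
subsets of $\Gunit$. The groupoid is \emph{minimal} if every orbit $r(s^{-1}(u))$ is dense in
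$\Gunit$, and \emph{topologically principal} if the interior of
$\{\gamma : r(\gamma)=s(\gamma)\}$ is $\Gunit$.

\begin{fact}\label{fact:min}
If $G$ is minimal and $K,U\in\Op$, then there are $E_1,\dots,E_n\in\C$ with
$K=\bigsqcup_i s(E_i)$ and $r(E_i)\subseteq U$ for all $i$.
\end{fact}

\begin{proof}
Every point of $K$ is the source of an arrow with range in $U$, and so lies in $s(E)$ for some
$E\in\C$ contained in $UGK$. Take a finite subcover of $K$ and shrink the bisections to make
their sources disjoint.
\end{proof}

\subsection{The reduced \texorpdfstring{\cstar}{C*}-algebra.}
We write
\[A=\cstar_r(G)\quad\text{and}\quad A_U=\ch_UA\ch_U\quad (U\in\Op).\]
For $E\in\C$ the function $\ch_E$ is a partial isometry with $\ch_E^*\ch_E=\ch_{s(E)}$ and
$\ch_E\ch_E^*=\ch_{r(E)}$. These partial isometries span a dense subalgebra of $A$, and the
projections $\ch_K$, $K\in\Op$, form an approximate identity. For $a\in C_c(G)$, the
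compression $\ch_Ua\ch_U$ is the restriction of $a$ to $UGU$. Restriction to $\Gunit$ extends
to a faithful conditional expectation $\Ex:A\to C_0(\Gunit)$. By the convolution formula,
\begin{equation}\label{eq:squares}
\Ex(a^*a)(u)=\sum_{s(\gamma)=u}|a(\gamma)|^2
\quad\text{and}\quad
\Ex(aa^*)(u)=\sum_{r(\gamma)=u}|a(\gamma)|^2
\end{equation}
for $a\in C_c(G)$ and $u\in\Gunit$.

\subsection{Projections.}
Let $V(A)$ be the monoid of Murray--von Neumann classes $[p]$ of projections in matrix
algebras over $A$. A projection $p$ is \emph{infinite} if $[p]+y=[p]$ for some $y\ne0$, and
\emph{properly infinite} if $p\neq0$ and $2[p]\le[p]$. The algebra $A$ is \emph{stably finite}
if no matrix algebra over it contains an infinite projection. (As $A$ has an approximate
identity of projections, this is the same as stable finiteness of its unitization.) It is
\emph{purely infinite} if each non-zero hereditary \cstar-subalgebra contains a properly
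infinite projection.

If $p$ and $q\ne0$ are projections in a simple \cstar-algebra, then $p$ is a finite sum
$\sum_i z_i^*qz_i$. So when $A$ is simple, any $x,y\in V(A)$ with $y\ne0$ satisfy $x\le ny$
for some $n\ge1$.

\subsection{The type semigroup.}
For $f,g\in C_c(\Gunit,\mathbb{Z})^+$, write $f\sim g$ if
\[f=\sum_{i=1}^n\ch_{s(E_i)}\quad\text{and}\quad g=\sum_{i=1}^n\ch_{r(E_i)}\]
for some $E_1,\dots,E_n\in\C$, with repetitions allowed. The \emph{type semigroup} of~\cite{RaS}
is $S(G)=C_c(\Gunit,\mathbb{Z})^+/{\sim}$, with $[f]_G+[g]_G=[f+g]_G$. It is generated by the
classes $\theta_U=[\ch_U]_G$, $U\in\Op$.

\begin{fact}\label{fact:iota}
The monoid $S(G)$ is well defined, and there is a homomorphism $\iota:S(G)\to V(A)$ with
$\iota(\theta_U)=[\ch_U]$ for all $U\in\Op$.
\end{fact}

\begin{proof}
Suppose that $g=\sum_i\ch_{U_i}=\sum_j\ch_{V_j}$ with all the sets compact open. Cut these sets
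into the atoms of the finite ring of sets they generate. The multiplicity of an atom in either
list is the value of $g$ on it, so the two lists now agree up to order.

Thus if $(E_i)$ witnesses $f\sim g$ and $(F_j)$ witnesses $g\sim h$, we can cut up and reindex
the bisections so that $r(E_i)=s(F_i)$, and then $(F_iE_i)$ witnesses $f\sim h$. Reflexivity,
symmetry and compatibility with sums are clear. The first paragraph also shows that
$\sum_i[\ch_{U_i}]\in V(A)$ depends only on $g$. It is additive in $g$, and it respects $\sim$
because $[\ch_{s(E)}]=[\ch_{r(E)}]$.
\end{proof}

One calls $S(G)$ \emph{almost unperforated} if $k\theta\le l\eta$ with $k>l$ implies
$\theta\le\eta$, and \emph{purely infinite} if $2\theta\le\theta$ for all $\theta$.

\section{Paradoxical Sets}\label{sec:paradox}

In this section we show that paradoxicality of a compact open set is visible in $A$. We assume
neither that $G$ is minimal nor that it is topologically principal.

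\begin{definition}
Let $U\in\Op$ and $k>l>0$. The set $U$ is \emph{$(k,l)$-paradoxical} if there are $f\sim g$
with $k\ch_U\le f$ and $g\le l\ch_U$, or equivalently if $k\theta_U\le l\theta_U$. It is
\emph{properly paradoxical} if it is $(2,1)$-paradoxical. We call it \emph{stably paradoxical}
if it is $(k,l)$-paradoxical for some $k>l>0$, that is, if $(n+1)\theta_U\le n\theta_U$ for some
$n\ge1$. Otherwise it is \emph{completely non-paradoxical}.
\end{definition}

The next lemma is the main point of the paper.

\begin{lemma}\label{lem:round}
Let $U\in\Op$ and $a_1,\dots,a_m\in A_U$. If the function
\begin{equation}\label{eq:div}
\sum_{j=1}^m\Ex(a_j^*a_j-a_ja_j^*)
\end{equation}
is strictly positive at every point of $U$, then $U$ is stably paradoxical.
\end{lemma}

\begin{proof}
Since $U$ is compact, the hypothesis persists under small perturbations of the $a_j$ in $A_U$.
So we may assume that each $a_j$ is a linear combination, with coefficients in
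$\mathbb{Q}+i\mathbb{Q}$, of functions $\ch_E$ with $E\in\C$ and $E\subseteq UGU$. Multiplying
all the $a_j$ by a common denominator, we may assume that the coefficients lie in
$\mathbb{Z}+i\mathbb{Z}$. Then
\[w(\gamma)=\sum_{j=1}^m|a_j(\gamma)|^2\]
defines an element of $C_c(UGU,\mathbb{Z})^+$. Partitioning its non-zero level sets into
bisections, we write it as a finite sum $w=\sum_k\ch_{E_k}$ with $E_k\in\C$ and
$E_k\subseteq UGU$. By~\eqref{eq:squares},
\[
f:=\sum_j\Ex(a_j^*a_j)=\sum_k\ch_{s(E_k)}
\quad\text{and}\quad
g:=\sum_j\Ex(a_ja_j^*)=\sum_k\ch_{r(E_k)}.
\]
Hence $f\sim g$. These functions are integer valued and supported in $U$, so the hypothesis
says that $f\ge g+\ch_U$. Choose $n\ge1$ with $h:=n\ch_U-g\ge0$. Then
\[(n+1)\ch_U\le f+h\sim g+h=n\ch_U.\qedhere\]
\end{proof}

\begin{proposition}\label{prp:reflect}
A set $U\in\Op$ is stably paradoxical if and only if $(n+1)[\ch_U]\le n[\ch_U]$ in $V(A)$ for
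some $n\ge1$. If this holds and $S(G)$ is almost unperforated, then $U$ is properly
paradoxical.
\end{proposition}

\begin{proof}
For the forward implication apply $\iota$. Conversely, the inequality in $V(A)$ provides an
$n\times(n+1)$ matrix $v$ over $A$ with $v^*v=\ch_U\otimes1_{n+1}$ and
$vv^*\le\ch_U\otimes1_n$. Its entries necessarily lie in $A_U$. Adding up the diagonal entries
of $v^*v$ and of $vv^*$ gives
\[\sum_{i,j}(v_{ij}^*v_{ij}-v_{ij}v_{ij}^*)\ge(n+1)\ch_U-n\ch_U=\ch_U,\]
so Lemma~\ref{lem:round} applies to the $v_{ij}$.

For the last assertion we argue as in~\cite{RoS,RaS}. If $(l+1)\theta_U\le l\theta_U$, then
$k\theta_U\le l\theta_U$ for all $k$ by induction. In particular
$(l+1)(2\theta_U)\le l\theta_U$, and almost unperforation gives $2\theta_U\le\theta_U$.
\end{proof}

\begin{remark}
The closest antecedent of Lemma~\ref{lem:round} is \cite[Lemma~7.2]{RaS}, which has a
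forerunner in~\cite{RoS}. There $\Ex$ is applied to $x^*x$ and $xx^*$ for partial isometries
$x$ that are assumed to be sums of indicator functions of disjoint bisections. What we add is
that arbitrary elements of $A_U$ will do, provided that one keeps only a strict inequality and
accepts large multiplicities. The passage from $a$ to $|a|^2$ is the classical passage from a
unitary matrix to a doubly stochastic one, and $w$ is an analogue of the flows with positive
divergence by which Block and Weinberger~\cite{BW} detect non-amenability.
\end{remark}

\section{Stably finite groupoid \texorpdfstring{\cstar}{C*}-algebras}\label{sec:stabfin}

We now use Lemma~\ref{lem:round} to construct traces. Finding a trace by separating sums of
self-commutators from positive elements is a familiar device; see~\cite{CP,Haa,Pop}.

\begin{lemma}\label{lem:trace}
If $U\in\Op$ is completely non-paradoxical, then there is a state $\mu$ on $C(U)$ such that
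$\mu\circ\Ex$ is a tracial state on $A_U$.
\end{lemma}

\begin{proof}
The functions~\eqref{eq:div}, for all finite lists in $A_U$, form a convex cone in
$C(U,\mathbb{R})$. This cone is a subspace, since replacing each $a_j$ by $a_j^*$ changes the
sign. By Lemma~\ref{lem:round} it misses the open convex set of strictly positive functions.
The Hahn--Banach theorem gives a bounded functional that vanishes on the subspace and is
positive on that set. After normalization it defines a state $\mu$ with
$\mu(\Ex(a^*a))=\mu(\Ex(aa^*))$ for all $a\in A_U$.
\end{proof}

By a \emph{locally finite trace} on $A$ we mean a lower semicontinuous trace
$\tau:A^+\to[0,\infty]$ with $\tau(\ch_K)<\infty$ for all $K\in\Op$. Such a trace is semifinite,
because each $a\in A^+$ is the increasing limit of the elements $a^{1/2}\ch_Ka^{1/2}$, which
have finite trace. When $\Gunit$ is compact, the non-zero locally finite traces are the
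positive multiples of tracial states.

The \emph{coboundary subgroup} $H_G$ of $C_c(\Gunit,\mathbb{Z})$ is generated by the functions
$\ch_{s(E)}-\ch_{r(E)}$ with $E\in\C$. As $\C$ is closed under inversion,
$H_G=\{f-g: f\sim g\}$. The \emph{coboundary condition} asks that $H_G$ contain no non-zero
function $h\ge0$.

For quasidiagonality, and for nothing else, we need the following known results.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item[(i)] \textup{(\cite{ADR,Tu})} If $G$ is amenable, then $\cstar_r(G)$ is nuclear and
satisfies the UCT.
\item[(ii)] \textup{(\cite[Corollary~B]{TWW})} A separable nuclear \cstar-algebra that satisfies
the UCT and has a faithful tracial state is quasidiagonal.
\end{enumerate}
\end{theorem}

Our next theorem contains both \cite[Theorem~6.5]{RaS} and \cite[Corollary~6.6]{RaS}.

\begin{theorem}\label{thm:sf}
For an ample groupoid $G$, each of the following conditions implies the next.
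\begin{enumerate}
\item[(i)] $\cstar_r(G)$ has a faithful locally finite trace.
\item[(ii)] $\cstar_r(G)$ is stably finite.
\item[(iii)] The coboundary condition holds.
\item[(iv)] Every $U\in\Op$ is completely non-paradoxical.
\item[(v)] Some $U\in\Op$ is completely non-paradoxical.
\end{enumerate}
When $G$ is minimal the five conditions are equivalent. When $G$ is minimal and amenable, they
hold exactly when $\cstar_r(G)$ is quasidiagonal.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$: Each $A_K$ has a faithful tracial state, so each $\ch_K\otimes1_n$ is a
finite projection. These form an approximate identity for $M_n(A)$, so every projection in
$M_n(A)$ is equivalent to a subprojection of one of them, and is finite.

$(ii)\Rightarrow(iii)$: If $f\sim g$ and $h=f-g\ge0$, then
$\iota([g]_G)+\iota([h]_G)=\iota([g]_G)$. Hence $\iota([h]_G)=0$, and so $h=0$.

$(iii)\Rightarrow(iv)$: If $(n+1)\ch_U+h\sim n\ch_U$ with $h\ge0$, then $\ch_U+h\in H_G$.

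The implication $(iv)\Rightarrow(v)$ is trivial.

$(v)\Rightarrow(i)$, for minimal $G$: Let $\tau_0=\mu\circ\Ex$ be the tracial state on $A_U$
given by Lemma~\ref{lem:trace}. If $W\in\Op$ and $W\subseteq U$, then Fact~\ref{fact:min} gives
$1=\tau_0(\ch_U)\le n\tau_0(\ch_W)$ for some $n$. So $\mu$ is faithful, and therefore so is
$\tau_0$.

The space $\Gunit$ is a countable disjoint union of compact open sets. By Fact~\ref{fact:min}
there is thus a countable family $(E_i)$ in $\C$ with $\Gunit=\bigsqcup_is(E_i)$ and
$r(E_i)\subseteq U$. Put
\[\Phi(a)=\big(\ch_{E_i}\,a\,\ch_{E_j}^*\big)_{i,j}.\]
If $K$ is the union of finitely many $s(E_i)$, then on $A_K$ we have $\Phi(a)=vav^*$, where $v$
is the column formed by the corresponding $\ch_{E_i}$. Since $v^*v=\ch_K$, the map $\Phi$ is an
isometric $*$-homomorphism on $A_K$. These corners form a directed family with dense union, so
$\Phi$ embeds $A$ in $A_U\otimes\mathbb{K}$, where $\mathbb{K}$ denotes the compact operators.
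Now $(\tau_0\otimes\Tr)\circ\Phi$ is a faithful locally finite trace.

Suppose in addition that $G$ is amenable. The corner $A_U$ is full by Fact~\ref{fact:min}, so
it inherits separability, nuclearity and the UCT from $A$. By Theorem~\ref{thm:quoted} it is
quasidiagonal. Hence so are $A_U\otimes\mathbb{K}$ and its subalgebra $\Phi(A)$. Conversely,
quasidiagonal \cstar-algebras are stably finite (see \cite[Chapter~7]{BO} for these elementary
properties).
\end{proof}

A \emph{state} on $S(G)$ is a monoid homomorphism to $[0,\infty]$. It is \emph{non-trivial} if
it takes some value in $(0,\infty)$.

\begin{corollary}\label{cor:states}
For a minimal ample groupoid $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cstar_r(G)$ is stably finite.
\item[(ii)] $\cstar_r(G)$ has a non-zero locally finite trace.
\item[(iii)] $S(G)$ has a non-trivial state.
\end{enumerate}
\end{corollary}

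\begin{proof}
Theorem~\ref{thm:sf} gives $(i)\Rightarrow(ii)$. A trace $\tau$ as in $(ii)$ cannot vanish on
every $\ch_K$, by lower semicontinuity, so $[f]_G\mapsto\tau(f)$ is a non-trivial state.
Finally, a non-trivial state is finite and non-zero on some generator $\theta_U$. This $U$ is
completely non-paradoxical, and Theorem~\ref{thm:sf} gives $(i)$.
\end{proof}

\section{Purely Infinite Groupoid \texorpdfstring{\cstar}{C*}-algebras}\label{sec:pi}

Topological principality enters only through the following well-known lemma
(compare~\cite{AD,BCS}). We prove it to keep the argument self-contained.

\begin{lemma}\label{lem:cut}
If $G$ is topologically principal, then every non-zero hereditary \cstar-subalgebra of $A$
contains a projection equivalent to $\ch_U$ for some $U\in\Op$. If $G$ is also minimal, then
$A$ is simple.
\end{lemma}

\begin{proof}
Take a non-zero positive element $a$ of the subalgebra. As $\Ex$ is faithful, we can scale $a$
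so that $\Ex(a)(u)=2$ for some unit $u$. Choose a locally constant $b\in C_c(G)$ with
$\|a-b\|<1$. Then $\lambda=b(u)$ satisfies $|\lambda|>1$, and $b$ equals $\lambda$ on some
$U\in\Op$.

The set $\supp(b)\setminus\Gunit$ is a finite union of bisections $E\in\C$. If $UEU$ is
non-empty for one of them, then, being an open set of non-units, it contains a $\gamma$ with
$r(\gamma)\ne s(\gamma)$. A small enough compact open neighborhood $W\subseteq U$ of $s(\gamma)$
then has $r(EW)\cap W=\emptyset$, that is, $WEW=\emptyset$. Shrinking $U$ in this way for each
$E$ in turn, we arrange that $\ch_Ub\ch_U=\lambda\ch_U$.

The positive element $c=\ch_Ua\ch_U$ now satisfies $\|c-\lambda\ch_U\|<1<|\lambda|$, so it is
invertible in $A_U$. For $v=a^{1/2}c^{-1/2}$ we get $v^*v=\ch_U$ and $vv^*\in\overline{aAa}$.
This proves the first assertion.

In particular a non-zero closed ideal contains some $\ch_U$. If $G$ is minimal, the ideal
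contains every $\ch_K$ by Fact~\ref{fact:min}, and so it is all of $A$.
\end{proof}

\begin{theorem}\label{thm:pi}
Let $G$ be ample, minimal and topologically principal, and consider these conditions.
\begin{enumerate}
\item[(i)] $S(G)$ is purely infinite.
\item[(ii)] Every $U\in\Op$ is properly paradoxical.
\item[(iii)] $\cstar_r(G)$ is purely infinite.
\item[(iv)] $\cstar_r(G)$ is not stably finite.
\end{enumerate}
Then $(i)\Leftrightarrow(ii)\Rightarrow(iii)\Rightarrow(iv)$. When $S(G)$ is almost
unperforated, all four are equivalent.
\end{theorem}

\begin{proof}
$(i)\Leftrightarrow(ii)$: The classes $\theta_U$ generate $S(G)$, and inequalities
$2\theta\le\theta$ can be added.

$(ii)\Rightarrow(iii)$: Applying $\iota$ shows that each $\ch_U$ is properly infinite. Now use
Lemma~\ref{lem:cut}.

$(iii)\Rightarrow(iv)$: A properly infinite projection is infinite.

$(iv)\Rightarrow(ii)$, for almost unperforated $S(G)$: Choose $x,y\in V(A)$ with $x+y=x$ and
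$y\ne0$, and let $U\in\Op$. Since $A$ is simple, there are $k,n\ge1$ and $z\in V(A)$ with
$[\ch_U]\le ky$ and $x+z=n[\ch_U]$. Then
\[(n+1)[\ch_U]\le x+z+ky=x+z=n[\ch_U],\]
and $U$ is properly paradoxical by Proposition~\ref{prp:reflect}.
\end{proof}

We have arrived at the dichotomy.

\begin{theorem}[{\cite[Theorem~7.4]{RaS}}]\label{thm:dichotomy}
Suppose that the ample groupoid $G$ is minimal and topologically principal, and that $S(G)$ is
almost unperforated. Then $\cstar_r(G)$ is simple, and
\begin{enumerate}
\item[(i)] it is either purely infinite or stably finite;
\item[(ii)] if $G$ is amenable, it is either purely infinite or quasidiagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
Simplicity is Lemma~\ref{lem:cut}, and $(i)$ is the equivalence of conditions $(iii)$ and $(iv)$
in Theorem~\ref{thm:pi}. Part $(ii)$ follows from $(i)$ and the last assertion of
Theorem~\ref{thm:sf}.
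\end{proof}

\begin{remark}\label{rmk:traceless}
In place of our condition $(iv)$ in Theorem~\ref{thm:pi}, \cite[Theorem~7.3]{RaS} lists two
conditions: that $\cstar_r(G)$ has no tracial state, and that $S(G)$ has no non-trivial state.
By Corollary~\ref{cor:states} the second is always equivalent to ours, and so is the first when
$\Gunit$ is compact. For non-compact $\Gunit$ our condition still rules out tracial states, but
for the converse `tracial state' has to be read as `non-zero locally finite trace'. Indeed, the
full equivalence relation $G=\mathbb{N}\times\mathbb{N}$ has $\cstar_r(G)=\mathbb{K}$, which has
no tracial state, while $S(G)=\mathbb{N}$ has a non-trivial state. With this reading,
Theorem~\ref{thm:pi} and Corollary~\ref{cor:states} give all of \cite[Theorem~7.3]{RaS}.
\end{remark}

\end{document}
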